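\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\sN}{\mathsf N}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sX}{\mathsf X}
\newcommand{\sE}{\mathsf E}
\newcommand{\ve}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{Likelihood analysis of Hawkes processes with inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We settle the question of asymptotic normality of the maximum likelihood estimator for multivariate Hawkes processes whose intensity is the positive part of a signed linear filter. With exponential kernels, any inhibition makes the Fisher information infinite. The experiment is nevertheless locally asymptotically normal, with two rates. If the intensity of a component can vanish, then its scale is estimated at rate $\sqrt T$ and all its other parameters at rate $\sqrt{T\log T}$. A polynomial type large deviation inequality gives efficiency and convergence of moments for the maximum likelihood and Bayes estimators. Analytic kernels with monotone inhibition are also treated.
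\end{abstract}

\section{Introduction}

An event may suppress later events as well as trigger them. A neuron is refractory after a spike, and it can silence other neurons. The standard way to put this into the model of Hawkes \cite{H} is to allow signed kernels and to take the positive part of the resulting linear filter (Br\'emaud and Massouli\'e \cite{BM}, Costa et al.\ \cite{CGMT}). The intensity then vanishes on random intervals whose endpoints depend on the unknown parameter.

Likelihood theory is well developed for intensities that stay away from zero; see Ogata \cite{O}, Clinet and Yoshida \cite{CY}, Kwan et al.\ \cite{KCD}, and Duverger and Rousseau \cite{DR} for the semiparametric linear model. Nonlinear links are studied by Potiron \cite{P} and by Davis and Kresin \cite{DK}. The latter obtain $\sqrt T$-asymptotic normality for signed kernels of compact support and smooth links bounded away from zero. For the positive part itself, Sulem et al.\ \cite{SRR} proved posterior concentration rates with kernels of compact support. Bonnet, Martinez Herrera and Sangnier \cite{BMS1,BMS2} computed the exact likelihood for exponential kernels and gave conditions for identifiability. They state asymptotic normality of the maximum likelihood estimator (MLE) as an open question \cite[Section 3.5.2]{BMS2}. Bonnet, Dion-Blanc and Sadeler Perrin \cite[Section 5.3.2]{BDS} suggest, from simulations, that the usual $\sqrt T$ theorem extends to this model.

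In this article we answer the question. The MLE is asymptotically normal and efficient, but the usual theorem is false. For exponential kernels its $\sqrt T$ limit is degenerate as soon as one interaction is negative, and the correct normalization contains a logarithm (Theorem \ref{exp}). The reason is that the intensity $\lambda$ leaves zero linearly in time, so that $\int(\partial_\theta\lambda)^{\otimes2}\lambda^{-1}dt$ diverges logarithmically at every restart. The Wald and likelihood ratio statistics keep their usual limits. A logarithm of the same origin is known for independent observations whose density vanishes linearly at an unknown endpoint (Woodroofe \cite{W}, Ibragimov and Has'minskii \cite{IH}, Smith \cite{S}), and for a Poisson model (Chernoyarov and Kutoyants \cite{CK}). Here the zeros are generated by the process, and both their distribution and the directions in which they carry information have to be found.

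We use the quasi likelihood analysis of point processes of Ogihara and Yoshida \cite{OY}, which builds on \cite{IH} and Yoshida \cite{Y}. Its idea is to derive a polynomial type large deviation inequality for the likelihood random field from moment bounds and one index of nondegeneracy. Condition [B4] of \cite{OY} requires a zero set that does not depend on the parameter, and inverse moments of all orders. Both requirements fail here. We replace them by a condition on the density of the linear filter near zero, which we verify by an integration by parts in the jump times.

\section{Rectified Hawkes model}

Let $\Theta\subset\R^p$ be bounded, open and convex. The point process $N=(N^1,\dots,N^d)$ starts from an empty history at time $0$ and is observed on $[0,T]$. Its components have no common jumps, and their intensities are
\begin{equation}\label{model}
\lambda^i_t(\theta)=Y^i_t(\theta)_+,\qquad
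Y^i_t(\theta)=\mu_i(\theta)+\sum_{j=1}^d\int_{(0,t)}h_{ij}(t-s,\theta)\,dN^j_s .
\end{equation}
The true value is $\theta^*\in\Theta$, and we omit the argument $\theta$ when it equals $\theta^*$. Put $X^i_t=\partial_\theta Y^i_t(\theta^*)$. Constants $c,C>0$ may change from line to line, and $\|\cdot\|_k$ is the $L^k(P)$ norm.

\begin{description}
\item[{[A1]}] The functions $\mu_i>0$ and $h_{ij}$ are $C^3$ in $\theta$ near $\bar\Theta$, with derivatives continuous in $(t,\theta)$. For some $b>0$ we have $|\partial_\theta^kh_{ij}(t,\theta)|\le Ce^{-bt}$ for $0\le k\le3$. The matrix $(\int_0^\infty h_{ij}(t,\theta^*)_+dt)_{i,j}$ has spectral radius less than one.
\end{description}
This condition is assumed throughout. It does not restrict the strength of inhibition.

\begin{example}\label{ex1}
The exponential model is $h_{ij}(t)=\alpha_{ij}e^{-\beta_{ij}t}$ with $\alpha_{ij}\in\R$ and $\beta_{ij}>0$. The likelihood in \cite{BMS2} is computed for the submodel $\beta_{ij}=\beta_i$.
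\end{example}

\begin{example}\label{ex2}
The kernel $-\alpha_1e^{-\beta_1t}+\alpha_2e^{-\beta_2t}$, with $\alpha_1>\alpha_2>0$ and $\beta_1>\beta_2>0$, describes a refractory period followed by a rebound. The kernel $\alpha(1+t)^{-\gamma}e^{-\beta t}$, with $\alpha\in\R$ and $\beta,\gamma>0$, is a tempered power law.
\end{example}

We construct all processes by thinning independent unit Poisson measures $\pi^1,\dots,\pi^d$ on $\R\times(0,\infty)$, as in \cite{BM}. Thus a point $(t,x)$ of $\pi^i$ is an event of type $i$ when $x\le\lambda^i_t$. The filtration $(\mathcal F_t)$ is generated by these measures. Let $\bar N$ be the stationary linear Hawkes process with baselines $\mu_i$ and kernels $(h_{ij})_+$, and put
\[
S_t=\sum_j\int_{(-\infty,t]}e^{-b(t-s)}d\bar N^j_s .
\]
A \emph{filter} is a process $k_0+\sum_j\int_{(0,t)}k_j(t-s)dN^j_s$ with $|k_0|\le C$ and $|k_j(s)|\le Ce^{-bs}$.

\begin{lemma}\label{erg}
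\begin{enumerate}
\item[(a)] $S_0$ has moments of all orders. There is an adapted stationary solution $\sN$ of \eqref{model} at $\theta^*$, with the integrals taken over $(-\infty,t)$. Both $N$ and $\sN$ are contained in $\bar N$.
\item[(b)] Let $\xi_t$ be a vector of filters, and let $\xi^\circ$ be the corresponding vector for $\sN$ at time $0$. Suppose that $K\ge1$ and
\[
|F(x)|\le K(1+|x|)^m,\qquad |F(x)-F(x')|\le T^m(1+|x|+|x'|)^m|x-x'| .
\]
Then, for $k\ge2$ and $T\ge3$,
\[
\Big\|\frac1T\int_0^TF(\xi_t)dt-E[F(\xi^\circ)]\Big\|_k\le C(\log T)^3\big(T^{-1/2}\|F(\xi^\circ)\|_k+KT^{-1}\big).
\]
The constant depends on $F$ and $\xi$ only through $m$, the dimension of $\xi$ and the bounds on the filters.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. We write $\sY^i_t(\theta)$ and $\sX^i_t$ for the stationary counterparts of $Y^i_t(\theta)$ and $X^i_t$. For a large constant $C$, the process $G_t=C(1+S_t)$ dominates $|\partial_\theta^kY^i_t(\theta)|$ for all $\theta$, $i$ and $k\le3$. Since $S_t\le e^bS_{n+1}$ for $t\in[n,n+1]$, the event
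\begin{equation}\label{Om}
\Omega_T=\Big\{\sup_{0\le t\le T}G_t\le T^{1/16}\Big\}\quad\text{satisfies}\quad P[\Omega_T^c]\le C_LT^{-L}\quad(L>0).
\end{equation}
On $\Omega_T$ at most $CT^{17/16}$ events are observed.

\section{Likelihood}

We suppress the sum over components by writing
\[
\int f\,dN=\sum_i\int_0^Tf^i_t\,dN^i_t,\qquad \int f\,dt=\sum_i\int_0^Tf^i_t\,dt,\qquad
\sE[F(Y,X)]=\sum_iE[F(\sY^i_0,\sX^i_0)].
\]
Let $d\tilde N=dN-\lambda\,dt$. The log likelihood is
\[
\HH_T(\theta)=\int\log\lambda(\theta)\,dN-\int\lambda(\theta)\,dt,
\]
with $\log x=-\infty$ for $x\le0$. It is upper semicontinuous on $\bar\Theta$. The MLE $\hat\theta_T$ is any measurable maximizer over $\bar\Theta$. The Bayes estimator (BE) $\tilde\theta_T$ is the posterior mean for a prior density $\varpi$ that is continuous and positive on $\bar\Theta$.

The next two conditions concern the stationary process. They are verified in Section \ref{sec:mono}.

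\begin{description}
\item[{[A2]}] $\displaystyle\chi_0:=\inf_{\theta\in\bar\Theta\setminus\{\theta^*\}}|\theta-\theta^*|^{-2}\sum_iE\big[\{\sY^i_0(\theta)_+-(\sY^i_0)_+\}^2\big]>0$.
\item[{[A3]}]
(i) For every $m$, $\sE[(1+|X|)^m;|Y|\le y]\le C_my$ for all $y>0$.\\
(ii) The limit $Q=\lim_{y\downarrow0}y^{-1}\sE[X^{\otimes2};0<Y\le y]$ exists.\\
(iii) $\sE[(v\cdot X)^2/|Y|]<\infty$ for every $v\in\ker Q$.
\end{description}

Under [A3], the Fisher information $\sE[X^{\otimes2}/Y;Y>0]$ is finite if and only if $Q=0$. Let $\Pi$ be the orthogonal projection onto $\ker Q$, and define
\begin{equation}\label{rate}
A_T=\frac{\Pi}{\sqrt T}+\frac{I-\Pi}{\sqrt{T\log T}},\qquad
\Gamma_0=\sE\Big[\frac{(\Pi X)^{\otimes2}}Y;Y>0\Big],\qquad \Gamma=\frac12Q+\Gamma_0 .
\end{equation}
By [A3](i), $P[\sY^i_0=0]=0$. Letting $\theta\to\theta^*$ in [A2] therefore gives $\sE[(v\cdot X)^2;Y>0]\ge\chi_0|v|^2$. Hence $\gamma Q+\Gamma_0$ is positive definite for every $\gamma>0$.

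On $\UU_T=\{u;\ \theta^*+A_Tu\in\bar\Theta\}$ we consider the random field
\[
\ZZ_T(u)=\exp\{\HH_T(\theta^*+A_Tu)-\HH_T(\theta^*)\}.
\]
In Sections \ref{sec:lan} and \ref{sec:qla}, Conditions [A1]--[A3] are assumed and $T$ is sufficiently large.

\section{Local asymptotic normality}\label{sec:lan}

\subsection{Time averages near the zero set}

Put $\ve=T^{-1/2}$ and
\[
\zeta=\sqrt T A_TX,\qquad z=|\zeta|+T^{-5/16},\qquad w=\frac1{Y\vee\ve},\qquad \varrho=\frac{\ve}{(|Y|\vee\ve)^2}.
\]
Note that $|\zeta|\le|X|$, and that $\ve\varrho=1$ when $|Y|\le\ve$. Fix a Lipschitz function $\psi$ with $1_{[2,\infty)}\le\psi\le1_{[1,\infty)}$, and let
\[
J_m=\frac1T\int z^m\varrho\,dt,\qquad \Lambda_T=\frac1T\int\zeta^{\otimes2}Y^{-2}\psi(T^{1/8}Y)\,dN .
\]
We use Rosenthal's inequality for point process martingales \cite{Wo}: for predictable $f$ and $k\ge2$,
\begin{equation}\label{ros}
E\Big|\int f\,d\tilde N\Big|^k\le C_kE\Big(\int|f|^2\lambda\,dt\Big)^{k/2}+C_kE\int|f|^k\lambda\,dt .
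\end{equation}

\begin{lemma}\label{avg}
For every $k\ge2$ the following hold.
\begin{enumerate}
\item[(a)] $\|J_0\|_k$ is bounded, and $\|J_m\|_k\to0$ for every integer $m\ge1$.
\item[(b)] $T^{-1}\int\zeta^{\otimes2}w^2\lambda\,dt\to\Gamma$ in $L^k$.
\item[(c)] $\|\Lambda_T-\Gamma'_T\|_k\le CT^{-1/4}$ for deterministic matrices $\Gamma_T'\to Q/8+\Gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compute the stationary means. For $W\ge0$, Fubini's theorem gives
\[
\sE[W\varrho]=2\int_1^\infty\frac{\sE[W;|Y|\le\ve x]}{\ve x}\,\frac{dx}{x^2}.
\]
By [A3](i) this is bounded for $W=(1+|X|)^m$. By [A3](iii), $\sE[|\Pi X|^2;|Y|\le y]=o(y)$ as $y\downarrow0$, so it tends to zero for $W=|\Pi X|^2$. Since $z\le|\Pi X|+(\log T)^{-1/2}|X|+T^{-5/16}$, we get $\sE[z^2\varrho]\to0$. The Cauchy--Schwarz inequality gives $\sE[z^m\varrho]\to0$ for all $m\ge1$.

Next let $\gamma>0$. Suppose that $\phi_T$ vanishes on $(-\infty,0]$, that $0\le\phi_T(y)\le y^{-1}\wedge T^\gamma$ for $y>0$, and that $\phi_T(y)=y^{-1}$ for $y\ge2T^{-\gamma}$. We claim that
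\begin{equation}\label{info}
\sE[\zeta^{\otimes2}\phi_T(Y)]\to\gamma Q+\Gamma_0 .
\end{equation}
By Fubini's theorem and [A3](i), (ii),
\[
\sE[X^{\otimes2}\phi_T(Y)]=\int_{2T^{-\gamma}}^1y^{-2}\sE[X^{\otimes2};0<Y\le y]\,dy+O(1)=(\gamma Q+o(1))\log T .
\]
This gives the diagonal block for $I-\Pi$. The block for $\Pi$ converges by dominated convergence. For each $y>0$, the off-diagonal block is bounded by
\[
C_y(\log T)^{-1/2}+C\,\sE[|\Pi X|^2/Y;0<Y\le y]^{1/2},
\]
as we see by splitting at $Y=y$ and using the Cauchy--Schwarz inequality. Letting $T\to\infty$ and then $y\downarrow0$ proves \eqref{info}.

For (a) and (b), apply Lemma \ref{erg}(b) to $F=z^m\varrho$ and to $F=\zeta^{\otimes2}w^2Y_+$, with $K=C/\ve$. In both cases $|F|^k\le C\ve^{1-k}(1+|X|)^{m'}\varrho$ for some $m'$. The stationary $L^k$ norm is therefore at most $C\ve^{-1+1/k}$, and the error in Lemma \ref{erg}(b) is $O(\ve^{1/k}\log^3T)$. The mean in (b) is given by \eqref{info} with $\gamma=1/2$.

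In (c) the integrand is at most $T^{1/4}G^2$, so the martingale part is $O(T^{-1/4})$ in $L^k$ by \eqref{ros}. By Lemma \ref{erg}(b), the compensator differs from its stationary mean by $O(T^{-3/8}\log^3T)$ in $L^k$. Now use \eqref{info} with $\gamma=1/8$.
\end{proof}

Define
\[
\Delta_T=\ve\int\zeta w\,d\tilde N,\qquad M_T=\sup_{\theta\in\Theta}\Big|\int\partial_\theta^2Y(\theta)\,w\,d\tilde N\Big| .
\]

\begin{lemma}\label{score}
We have $\Delta_T\to^d\mathcal N(0,\Gamma)$ and $\ve^2\int\zeta^{\otimes2}w^2dN\to^p\Gamma$. For every $k$, $\|\Delta_T\|_k\le C$ and $\|M_T\|_k\le CT^{3/4}$.
\end{lemma}

\begin{proof}
The predictable bracket of $\Delta_T$ is the matrix in Lemma \ref{avg}(b). For integers $k\ge3$ we have $(\ve w)^k\lambda\le\ve^2\varrho$, and hence $\int|\ve\zeta w|^k\lambda\,dt\le J_k$. The martingale central limit theorem with Lyapunov's condition \cite[Chapter VIII]{JS} gives the limit law, and \eqref{ros} gives the moments. The difference between the optional and predictable brackets has second moment at most $CE[J_4]\to0$.

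For $l=2,3$ and $k\ge2$ we have $|\partial_\theta^lY(\theta)w|^k\lambda\le G^kT^{(k-1)/2}$. By \eqref{ros}, the $L^k$ norm of $\int\partial_\theta^lY(\theta)w\,d\tilde N$ is at most $CT^{3/4}$, uniformly in $\theta$. Sobolev's inequality on $\Theta$, with $k>p$, gives the bound on $M_T$.
\end{proof}

\subsection{Expansion of the likelihood random field}

For $u\in\UU_T$ write
\[
\delta=A_Tu,\qquad D=Y(\theta^*+\delta)-Y=\ve\,\zeta\cdot u+R .
\]
Then $|\delta|\le\ve|u|$, $|D|\le G|\delta|$ and $|R|\le G|\delta|^2$. Consequently,
\begin{equation}\label{DR}
|R|\le\ve T^{-5/16}|u|\quad\text{and}\quad|D|\le\ve z|u|\qquad\text{on }\Omega_T,\text{ if }|\delta|\le T^{-3/8}.
\end{equation}
Taylor's formula gives $|\int Rw\,d\tilde N|\le|\delta|^2M_T$. Almost surely $Y^i>0$ at every event of type $i$. Adding and subtracting $\int Dw\,d\tilde N$, we obtain
\begin{equation}\label{id}
\log\ZZ_T(u)=u\cdot\Delta_T+\int Rw\,d\tilde N+\int\Big\{\log\Big(1+\frac DY\Big)-Dw\Big\}dN-\int\Psi\,dt,
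\end{equation}
where $\Psi=(Y+D)_+-Y_+-DwY_+$. Both sides may equal $-\infty$. By inspection of the cases,
\begin{equation}\label{Psi}
|\Psi|\le2|D|1_{\{|Y|\le\ve\vee|D|\}},\qquad \Psi\ge-|D|1_{\{0<Y<\ve\}} .
\end{equation}

\begin{theorem}\label{lan}
\begin{enumerate}
\item[(a)] For every $K>0$,
\[
\sup_{|u|\le K}\Big|\log\ZZ_T(u)-u\cdot\Delta_T+\frac12u^\top\Gamma u\Big|\to^p0 .
\]
In particular, the experiment is locally asymptotically normal at $\theta^*$, with rate $A_T$ and information $\Gamma$.
\item[(b)] For $0<\rho\le1$, $P[\inf_{|u|\le\rho}\ZZ_T(u)<e^{-1}]\le C\rho+P[\Omega_T^c]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fm_T$ be the maximum of $\ve z/Y$ over the observed events, and put
\[
I_T=\int1_{\{Y<\ve\}}\frac{\ve z}Y\,dN,\qquad V_T=\int(\ve zw)^2dN .
\]
For $K>0$ we have $1_{\{|Y|\le\ve(1+Kz)\}}\le\ve(1+Kz)^2\varrho$. Using this and compensating the number of events with $\ve z/Y>x$, we get
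\begin{equation}\label{max}
P[\fm_T>x]\le E\int Y1_{\{0<Y<\ve z/x\}}dt\le Cx^{-1}(1+x^{-2})E[J_1+J_3].
\end{equation}
Thus $\fm_T\to^p0$. Similarly $E[I_T]\le E[J_1]\to0$. Since $w^2\lambda\le T^{1/2}$,
\begin{equation}\label{small}
E\int(\ve T^{-5/16}w)^2dN\le d\,T^{-1/8}.
\end{equation}
Together with Lemma \ref{avg}(b), this shows that $E[V_T]$ is bounded.

Work on $\Omega_T$, with $|u|\le K$ and $|u|\fm_T\le1/2$. Then $x=D/Y$ satisfies $|x|\le1/2$ at every event. The quantity $|\log(1+x)-Dw+\frac12(Dw)^2|$ is at most $|x|^3$ if $Y\ge\ve$, and at most $4|x|$ if $Y<\ve$. So \eqref{DR}--\eqref{Psi} give
\begin{multline}\label{rem}
\Big|\log\ZZ_T(u)-u\cdot\Delta_T+\frac12\int(Dw)^2dN\Big|\\
\le|u|^2T^{-1}M_T+|u|^3\fm_TV_T+4|u|I_T+C_K|u|(J_1+J_3).
\end{multline}
The right side tends to zero in probability, uniformly in $|u|\le K$. By \eqref{DR}, \eqref{small} and Lemma \ref{score}, $\int(Dw)^2dN\to^pu^\top\Gamma u$ uniformly in $|u|\le K$. This proves (a).

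For (b), \eqref{max} gives $P[\fm_T>1/(2\rho)]\le C\rho$. On $\Omega_T\cap\{\fm_T\le1/(2\rho)\}$, \eqref{rem} gives
\[
\sup_{|u|\le\rho}|\log\ZZ_T(u)|\le C\rho\,\big(|\Delta_T|+T^{-1}M_T+V_T+I_T+J_1+J_3\big).
\]
The expectation of the last factor is bounded, and Markov's inequality applies.
\end{proof}

\section{The quasi likelihood analysis: MLE and BE}\label{sec:qla}

\subsection{Polynomial type large deviation inequality}

The criteria of \cite{OY,Y} use moments of the derivatives of $\HH_T$, which are not available here. Only an upper bound on $\HH_T$ is needed, however, and the singularity of the logarithm has the favorable sign.

\begin{proposition}\label{pld}
For every $L>0$ there is $C_L$ such that, for all $r\ge1$,
\[
P\Big[\sup_{u\in\UU_T,\ |u|\ge r}e^{|u|}\ZZ_T(u)>1\Big]\le\frac{C_L}{r^L}.
\]
\end{proposition}

\begin{proof}
The diameter of $\UU_T$ is at most $CT$. We may therefore discard any event of probability $O(T^{-L})$ for all $L$, and in particular we work on $\Omega_T$.

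\emph{The region $|\delta|\le T^{-3/8}$.} We bound the integrand of the $dN$ integral in \eqref{id}. If $0<Y<\ve$, then $1+|D|/Y\le(\ve/Y)(1+|D|/\ve)$, so it is at most $\log(\ve/Y)+2z|u|$. If $Y\ge\ve$, it equals $\log(1+D/Y)-D/Y\le0$. If moreover $Y\ge T^{-1/8}$, then $|D/Y|\le T^{-3/16}\le1$, and it is at most
\[
-\frac14\Big(\frac DY\Big)^2\le-\frac18\Big(\frac{\ve\,\zeta\cdot u}Y\Big)^2+T^{-11/8}|u|^2 .
\]
There are at most $CT^{17/16}$ events. Using the second inequality in \eqref{Psi}, we find
\begin{equation}\label{up}
\log\ZZ_T(u)\le(1+|u|)B_T-\frac18u^\top\Lambda_Tu+CT^{-5/16}|u|^2,
\end{equation}
where
\[
B_T=|\Delta_T|+T^{-7/8}M_T+J_1+\int f\,dN,\qquad f=1_{\{0<Y<\ve\}}\{\log(\ve/Y)+2z\}.
\]
Since $y\log^m(\ve/y)\le C_m\ve$ on $(0,\ve)$, we have $\int f^m\lambda\,dt\le C_m(J_0+J_m)$ for all integers $m\ge1$. By \eqref{ros} and Lemmas \ref{avg} and \ref{score}, $B_T$ is bounded in every $L^k$. By Lemma \ref{avg}(c), we may assume that $\Lambda_T\ge cI$. Then $\log\ZZ_T(u)\le(1+|u|)B_T-c|u|^2$. If this exceeds $-|u|$ for some $|u|\ge r$, then $2B_T+1\ge cr$. That event has probability at most $C_Lr^{-L}$.

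\emph{The region $|\delta|\ge T^{-3/8}$.} Here we use the Hellinger bracketing argument of Wong and Shen \cite{WS}. Choose a $T^{-3}$-net $\mathcal T$ in this part of $\bar\Theta$, with at most $CT^{3p}$ points. For $\theta'\in\mathcal T$, the process $(Y(\theta')-Y)/|\theta'-\theta^*|$ is a filter, with bounds independent of $\theta'$. By Lemma \ref{erg}(b), [A2] and a union bound, we may assume that
\begin{equation}\label{sep}
\int(\lambda(\theta')-\lambda)^2dt\ge\frac12\chi_0T|\theta'-\theta^*|^2\qquad(\theta'\in\mathcal T).
\end{equation}
Put $\lambda'=\lambda(\theta')+T^{-2}$ and
\[
\mathcal E(\theta')=\exp\Big\{\int\log\sqrt{\lambda'/\lambda}\,dN-\int\big(\sqrt{\lambda'\lambda}-\lambda\big)dt\Big\}.
\]
This is the terminal value of a nonnegative local martingale starting at one. By Markov's inequality, we may also assume that $\log\mathcal E(\theta')\le\log^2T$ for all $\theta'\in\mathcal T$.

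If $\theta=\theta^*+\delta$ is within $T^{-3}$ of $\theta'$, then $\lambda(\theta)\le\lambda'\le\lambda(\theta)+2T^{-2}$. Therefore
\[
\log\ZZ_T(u)\le\frac{2d}T+2\log\mathcal E(\theta')-\int\big(\sqrt{\lambda'}-\sqrt\lambda\big)^2dt\le1+2\log^2T-cT^{15/16}|\delta|^2 .
\]
The last step uses \eqref{sep} and $(\sqrt{\lambda'}-\sqrt\lambda)^2\ge cT^{-1/16}(\lambda'-\lambda)^2$. In this region $T^{1/8}\le|u|\le\sqrt{T\log T}\,|\delta|$, and so $T^{15/16}|\delta|^2\ge T^{1/16}(\log T)^{-1/2}|u|$. Hence $\log\ZZ_T(u)\le-|u|$ throughout the region.
\end{proof}

\subsection{Limit distribution and moment convergence}

Let $\hat{\mathcal I}_T=\int\{\partial_\theta Y(\hat\theta_T)/Y(\hat\theta_T)\}^{\otimes2}dN$ be the usual empirical information.

\begin{theorem}\label{main}
Assume {\rm[A1]--[A3]}, and let $\check\theta_T$ be the MLE or the BE.
\begin{enumerate}
\item[(a)] $A_T^{-1}(\check\theta_T-\theta^*)=\Gamma^{-1}\Delta_T+o_p(1)\to^d\mathcal N(0,\Gamma^{-1})$.
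\item[(b)] $E[f(A_T^{-1}(\check\theta_T-\theta^*))]\to\int f\,d\mathcal N(0,\Gamma^{-1})$ for every continuous $f$ of polynomial growth.
\item[(c)] $2\{\HH_T(\hat\theta_T)-\HH_T(\theta^*)\}\to^d\chi^2_p$ and $A_T\hat{\mathcal I}_TA_T\to^p\Gamma$. For every $v\ne0$,
\[
\frac{v\cdot(\hat\theta_T-\theta^*)}{(v^\top\hat{\mathcal I}_T^{-1}v)^{1/2}}\to^d\mathcal N(0,1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\hat u=A_T^{-1}(\hat\theta_T-\theta^*)$. Since $\ZZ_T(\hat u)\ge1$, Proposition \ref{pld} gives $P[|\hat u|\ge r]\le C_Lr^{-L}$. Theorem \ref{lan}(a) then gives $\hat u=\Gamma^{-1}\Delta_T+o_p(1)$, and also the $\chi^2_p$ limit. This proves (a) and (b) for the MLE.

For the BE,
\[
\tilde u:=A_T^{-1}(\tilde\theta_T-\theta^*)=\frac{\int_{\UU_T}u\,\ZZ_T(u)\varpi(\theta^*+A_Tu)\,du}{\int_{\UU_T}\ZZ_T(u)\varpi(\theta^*+A_Tu)\,du}.
\]
Use Theorem \ref{lan}(a) on a large ball, and the bound $\ZZ_T(u)\le e^{-|u|}$ of Proposition \ref{pld} outside it. This gives $\tilde u=\Gamma^{-1}\Delta_T+o_p(1)$. For the moments, take $\rho=e^{-r/(2p)}$ in Theorem \ref{lan}(b). Outside an event of probability $C_Lr^{-L}+C\rho+P[\Omega_T^c]$, the denominator is at least $c\rho^p$ and
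\[
|\tilde u|\le r+Ce^{r/2}\int_{|u|\ge r}|u|e^{-|u|}du\le r+C .
\]
Since $|\tilde u|\le CT$, this and \eqref{Om} bound all moments of $\tilde u$.

With probability tending to one, $A_T\partial_\theta Y(\hat\theta_T)=\ve(\zeta+e)$ with $|e|\le T^{-5/16}$. At every event we also have $|Y(\hat\theta_T)/Y-1|\le|\hat u|\fm_T=o_p(1)$. In $\ve^2\int(\zeta+e)^{\otimes2}Y^{-2}dN$, replacing $Y^{-1}$ by $w$ costs at most $\fm_TI_T$, and $e$ may then be dropped by \eqref{small}. Lemma \ref{score} gives $A_T\hat{\mathcal I}_TA_T\to^p\Gamma$. The last assertion follows because $A_Tv/|A_Tv|$ converges.
\end{proof}

\begin{remark}
By Theorems \ref{lan} and \ref{main} and Le Cam's third lemma, both estimators are regular and attain the bound in H\'ajek's convolution theorem. By the local asymptotic minimax theorem, no estimator improves on $A_T$ or on $\Gamma^{-1}$; see \cite[Chapter II]{IH}. The statistics in (c) require no knowledge of $Q$.
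\end{remark}

\section{Hawkes processes with monotone inhibition}\label{sec:mono}

We call component $i$ \emph{silenced} if $P[\sY^i_0<0]>0$. A prime on a kernel denotes its derivative in $t$. In addition to [A1], consider the following condition.

\begin{description}
\item[{[M]}]
(i) The functions $h_{ij}(\cdot,\theta)$, $\theta\in\bar\Theta$, and $\partial_\theta h_{ij}(\cdot,\theta^*)$ are real analytic on $(0,\infty)$. At $\theta^*$, the functions $h_{ij}$ and $\partial_\theta h_{ij}$ are $C^2$ on $[0,\infty)$, with $t$-derivatives bounded by $Ce^{-bt}$.\\
(ii) At $\theta^*$, $-h_{ij}\le C|h_{ij}'|$.\\
(iii) The map $\theta\mapsto(\mu(\theta),h(\cdot,\theta))$ on $\bar\Theta$ takes its true value only at $\theta^*$, and its derivative there is injective.\\
(iv) For each $i$, at least one of the following holds: $i$ is silenced; $\sY^i_0$ is bounded below by a positive constant; the true kernels $h_{i1},\dots,h_{id}$ are exponential.
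\end{description}

All kernels in Examples \ref{ex1} and \ref{ex2} satisfy (i) and (ii). Under (ii), $h_{ij}'$ has constant sign on each maximal interval where $h_{ij}<0$. This sign is positive, because $h_{ij}$ tends to zero at the right end of the interval. Thus a kernel takes a negative value if and only if $h_{ij}(0)<0$. Parts (i)--(iii) are assumed in the next three lemmas.

\subsection{The density near zero}

Fix $i$. For a configuration $\omega$ of typed events, let $Y_t(\omega)$ and $X_t(\omega)$ be the values of the filters $Y^i$ and $X^i$ computed from $\omega$. Put $\Sigma(\omega)=1+\sum_{r\in\omega,\,r\le1}e^{-b(1-r)/2}$ and
\[
\tau(y)=\max_{x\in\{0,h_{i1}(0),\dots,h_{id}(0)\}}\ \sup_{\omega:\,\Sigma(\omega)<\infty}\frac{{\rm Leb}\{t\in[0,1];\ |Y_t(\omega)+x|\le y\}}{\Sigma(\omega)}\le1 .
\]
By stationarity, $P[|\sY^i_0+x|\le y]\le C\tau(y)$ for these values of $x$.

Integration by parts in jump times is a classical tool (Carlen and Pardoux \cite{CP}, Bally and Cl\'ement \cite{BC}); for Hawkes processes see Cacitti-Holland et al.\ \cite{CDP}. In our model the density of the jump times vanishes on open sets and is discontinuous. We therefore estimate the cost of moving an event by a coupling.

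\begin{lemma}\label{bv}
Let $W$ be a polynomial. On $(-\mu_i/2,\mu_i/2)$, the measure $E[W(\sX^i_0);\sY^i_0\in\cdot\,]$ has a density whose total variation on $(-y,y)$ is at most $C\tau(y)^{1/4}$, for every $y\le\mu_i/2$.
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{ibp}
|E[f'(\sY^i_0)W(\sX^i_0)]|\le C\tau(y)^{1/4}
\end{equation}
for all $f\in C^1$ supported in $(-y,y)$ with $|f|\le1$. Below, $m$ denotes an exponent that depends only on $W$.

\emph{Step 1: differentiation in the event times.} Let $\cV_t(\omega)=\sum h_{ij}'(t-r)^2$. This sum, and those in the next display, run over the events $(r,j)$ of $\omega$ with $r<t$. If $t\in[0,1]$ and $|Y_t|\le\mu_i/2$, then [M](ii) and H\"older's inequality give
\[
\frac{\mu_i}2\le C\sum|h_{ij}'(t-r)|\le C\cV_t^{1/3}\Big(\sum|h'_{ij}(t-r)|^{1/2}\Big)^{2/3}.
\]
Hence $\cV_t^{-1}\le C\Sigma^2$ whenever $f(Y_t)\neq0$. Let $\delta_{s,j}$ denote an event of type $j$ at time $s$, and define
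\[
\Phi_j(s,\omega)=-\int_0^11_{\{t>s\}}h_{ij}'(t-s)\,\frac{f(Y_t)W(X_t)}{\cV_t}(\omega+\delta_{s,j})\,dt .
\]
It vanishes for $s\ge1$, and
\begin{equation}\label{Phi}
|\Phi_j(s,\omega)|\le Ce^{-b|s|}\tau(y)\Sigma(\omega)^m .
\end{equation}
It is Lipschitz in $s$, with right derivative $\Phi_j'$ bounded by $C_fe^{-b|s|}\Sigma(\omega)^m$. Since $\partial_sY_t(\omega+\delta_{s,j})=-h'_{ij}(t-s)$,
\[
\Phi_j'(s,\omega)=\int_0^11_{\{t>s\}}h_{ij}'(t-s)^2\,\frac{f'(Y_t)W(X_t)}{\cV_t}(\omega+\delta_{s,j})\,dt+r_j(s,\omega).
\]
The remainder collects the derivatives of the other factors and the boundary term at $t=s$. It satisfies
\[
|r_j(s,\omega)|\le C\Sigma(\omega)^m\Big(e^{-b|s|}1_{\{s<1\}}\tau(y)+1_{\{0\le s<1,\ |Y_s(\omega)+h_{ij}(0)|\le y\}}\Big).
\]
Sum over all events $(s,j)$ of $\sN$, with $\omega=\sN-\delta_{s,j}$. The main terms add up to $\int_0^1f'(\sY^i_t)W(\sX^i_t)dt$. By compensation and the Cauchy--Schwarz inequality, the expected number of events counted by the last indicator is at most $C\tau(y)^{1/2}$. A second application of that inequality bounds the expected sum of the $|r_j|$ by $C\tau(y)^{1/4}$. Thus \eqref{ibp} will follow if, for each $j$,
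\begin{equation}\label{goal}
\Big|E\sum_{s\in\sN^j}\Phi_j'(s,\sN-\delta_{s,j})\Big|\le C\tau(y).
\end{equation}

\emph{Step 2: moving one event.} Fix $j$ and write $\nu_s=(\sY^j_s)_+$. Let $\sN[s]$ agree with $\sN$ before $s$, and continue from the same Poisson measures as if an event of type $j$ had occurred at $s$. This forced event is not counted in $\sN[s]$. We use Mecke's formula \cite[Theorem 4.1]{LP}: for a unit Poisson measure $\pi$, $E\sum_{x\in\pi}F(x,\pi)=\int E[F(x,\pi+\delta_x)]dx$. With dominated convergence and a change of variable, it shows that the expectation in \eqref{goal} equals
\begin{equation}\label{mecke}
\int E[\nu_s\Phi_j'(s,\sN[s])]\,ds=\lim_{\eta\downarrow0}\frac1\eta\int E\big[\nu_{s-\eta}\Phi_j(s,\sN[s-\eta])-\nu_s\Phi_j(s,\sN[s])\big]ds .
\end{equation}

Fix $s\le1$ and $\eta\le1$. For a finite set $\cR$ of typed times, let $\bar N_\cR$ be the linear process with the events in $\cR$ forced and counted. It increases with $\cR$, and consists of $\bar N$ and the clusters generated by $\cR$. Hence the moments of
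\[
\Xi_\cR=1+\sum_{r\in\bar N_\cR,\ r\le1}\big(e^{-b(1-r)/2}+e^{-b|s-r|}\big)
\]
are bounded uniformly in $s$ and in $\cR$ with $|\cR|\le3$. Take $\cR=\{(s-\eta,j),(s,j)\}$. Then $\bar N_\cR$ contains $\sN[s]$ and $\sN[s-\eta]$, and its intensities on $[s-\eta,s]$ are at most $C\Xi_\cR$.

Choose $C_1$ so that $|h_{lj}(t-s+\eta)-h_{lj}(t-s)|\le C_1\eta e^{-b(t-s)}$ for all $l$ and $t>s$. Let $\mathcal D$ be the event that some $\pi^l$ has a point $(t,x)$ of one of the following kinds:
\begin{itemize}
\item $s-\eta<t\le s$, and $x$ does not exceed the $l$th intensity of $\bar N_\cR$ at $t$;
\item $t>s$, and $x$ is within $C_1\eta e^{-b(t-s)}$ of the $l$th intensity of $\sN[s]$ at $t$.
\end{itemize}
Outside $\mathcal D$, none of $\sN$, $\sN[s]$, $\sN[s-\eta]$ has an event in $(s-\eta,s]$. Hence $|\nu_s-\nu_{s-\eta}|\le C\eta\,\Xi_\cR$. Also $\sN[s]=\sN[s-\eta]$, by induction over the later events. By \eqref{Phi}, the expression inside the last expectation in \eqref{mecke} is bounded by
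\[
Ce^{-b|s|}\tau(y)\,\Xi_\cR^{m+1}(\eta+1_{\mathcal D}).
\]
Bound $1_{\mathcal D}$ by the number of points of the two kinds, and apply Mecke's formula again. Adding $(t,x)$ to $\pi^l$ does not change the intensities at $t$, and increases $\Xi_\cR$ to at most $\Xi_{\cR\cup\{(t,l)\}}$. Therefore
\[
E[\Xi_\cR^{m+1}1_{\mathcal D}]\le C\int_{s-\eta}^sdt+C\int_s^\infty\eta e^{-b(t-s)}dt\le C\eta .
\]
Integration over $s$ proves \eqref{goal}.
\end{proof}

A function of bounded variation is bounded and has one-sided limits. Thus Lemma \ref{bv} proves [A3](i) and (ii), with
\[
Q=\sum_iQ_i,\qquad Q_i=\lim_{y\downarrow0}y^{-1}E[(\sX^i_0)^{\otimes2};0<\sY^i_0\le y].
\]

\subsection{Directions of infinite information}

Describe a finite configuration before time $0$ by its types $j_1,\dots,j_n$ and its distinct ages $a=(a_1,\dots,a_n)\in(0,\infty)^n$. Write $Y^i(a)=\mu_i+\sum_kh_{ij_k}(a_k)$. Call the configuration \emph{admissible} if each event has positive intensity given the earlier ones. This is an open condition on $a$. It is preserved when a sufficiently old event of any type is added.

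We record how the stationary process visits an admissible configuration $a$. Take $r>\max_ka_k$ and a small $\eta>0$. With positive probability, the events of $\sN$ before $-r$ contribute less than $C\eta$ to every filter after $-r$. Indeed, a long interval without events has positive conditional probability given any past. The conditional density of the events in $(-r,0)$ is the product of the intensities at these events times $\exp(-\sum_l\int_{-r}^0\lambda^l_tdt)$. So, for such a past,
\begin{equation}\label{supp}
\text{the conditional density of the ages is bounded below on a fixed neighborhood of }a .
\end{equation}
In particular, the values of any finite family of filters at $a$ belong to the support of their stationary law.

\begin{lemma}\label{sil}
Condition {\rm[A2]} holds. Moreover, component $i$ is silenced if and only if $Y^i(a)<0$ for some admissible configuration. This is so in each of the following cases:
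\begin{enumerate}
\item[(a)] $h_{ii}(0)<0$;
\item[(b)] $h_{ij}(0)<0\le h_{jj}(0)$ for some $j$;
\item[(c)] for some $j$, $h_{ij}$ is exponential and $h_{ij}(0)\le-\mu_i$.
\end{enumerate}
Consequently, some component is silenced if and only if some kernel takes a negative value.
\end{lemma}

\begin{proof}
Suppose that $\sY^i_0(\theta)_+=(\sY^i_0)_+$ a.s.\ for all $i$. By \eqref{supp}, this identity holds for the empty configuration and for a single old event. Hence $\mu_i(\theta)=\mu_i$, and $h_{ij}(t,\theta)=h_{ij}(t)$ for large $t$. Analyticity and [M](iii) give $\theta=\theta^*$. In the same way, $\sE[(v\cdot X)^2;Y>0]=0$ implies $v=0$. By compactness of $\bar\Theta$, and by Fatou's lemma for sequences $\theta\to\theta^*$, we obtain $\chi_0>0$.

The criterion for silencing is sufficient by \eqref{supp}. It is necessary because $\sY^i_0$ is the limit of the filters of the processes started empty at time $-n$ (see the Appendix), and these have admissible configurations.

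In (a), let $n$ be the least integer with $\mu_i+nh_{ii}(0)\le0$. Then $n$ events of type $i$ with small ages are admissible. If the inequality is strict, they make $Y^i$ negative. If equality holds, then $Y^i$ is positive and arbitrarily small, since $h_{ii}'(0)>0$. One more event then makes it negative. In (b), any number of events of type $j$ is admissible if their ages are small enough. In (c), two events of type $j$ far apart are admissible, and $Y^i<0$ just after the second. Finally, if $h_{ij}(0)<0$, then either (a) applies to $j$ or (b) applies to $i$. The converse is clear.
\end{proof}

\begin{lemma}\label{ker}
Let $i$ be silenced. Then $v\in\ker Q_i$ if and only if there is $c_i\in\R$ such that
\begin{equation}\label{scale}
v\cdot\partial_\theta\mu_i=c_i\mu_i,\qquad v\cdot\partial_\theta h_{ij}=c_ih_{ij}\quad(1\le j\le d).
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{scale} holds, then $v\cdot\sX^i=c_i\sY^i$, and so $v^\top Q_iv=0$. Conversely, let $v^\top Q_iv=0$. Put
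\[
g_0=v\cdot\partial_\theta\mu_i,\qquad g_j=v\cdot\partial_\theta h_{ij},\qquad U(a)=g_0+\sum_kg_{j_k}(a_k).
\]
At a zero $a$ of $Y^i$, some $h_{ij_k}(a_k)$ is negative, and so $\partial_{a_k}Y^i(a)\ne0$. Suppose that $U(a)\neq0$ at an admissible zero. Then \eqref{supp} and integration in $a_k$ give $E[(v\cdot\sX^i_0)^2;0<\sY^i_0\le y]\ge cy$ for small $y$, a contradiction. Thus $U$ vanishes at all admissible zeros of $Y^i$.

Such a zero exists. Start from an admissible configuration with $Y^i<0$, and increase all ages by a common amount; then $Y^i$ tends to $\mu_i>0$. Label the events of this zero so that $h'_{ij_1}(a_1)\neq0$. Add a very old event of type $j_1$, relabelled as event $2$, at an age where $h'_{ij_1}(a_2)\ne0$. Add also one very old event of every type. By the implicit function theorem, a small change of $a_1$ restores $Y^i=0$. Near the resulting point, $a_1$ is a smooth function of the other ages on the zero set.

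Differentiating $Y^i=U=0$ with respect to these ages gives
\[
g_{j_k}'(a_k)=c_i\,h_{ij_k}'(a_k)\quad(k\ne1),\qquad c_i=\frac{g'_{j_1}(a_1)}{h'_{ij_1}(a_1)} .
\]
The equation for $k=2$ shows that $c_i$ depends only on $a_2$. Keep $a_2$ fixed and vary the age of the added event of type $j$. We obtain $g_j'=c_ih_{ij}'$ on an interval. By analyticity and decay at infinity, $g_j=c_ih_{ij}$ everywhere. At the zero we now have $0=U=g_0-c_i\mu_i$.
\end{proof}

\begin{theorem}\label{mono}
Under {\rm[A1]} and {\rm[M]}, Conditions {\rm[A2]} and {\rm[A3]} hold, and so do the conclusions of Theorem \ref{lan}, Proposition \ref{pld} and Theorem \ref{main}. The space $\ker Q$ consists of the directions $v$ that satisfy \eqref{scale} for every silenced $i$.
\end{theorem}

\begin{proof}
We show that
\begin{equation}\label{fin}
E[|\sX^i_0|^2/\sY^i_0]<\infty\qquad\text{if $i$ is not silenced.}
\end{equation}
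This is clear if $\sY^i_0$ is bounded below by a positive constant. Otherwise the kernels $h_{ij}$ are exponential, and $\mu_i+h_{ij}(0)>0$ for all $j$ by Lemma \ref{sil}(c).

Let $x$ be one of the values in the definition of $\tau$. Between consecutive events, $Y_t(\omega)+x$ coincides with a function $g(t)=\mu_i+x+\sum_jx_je^{-\beta_{ij}t}$. By equivalence of norms in finite dimension, $\sup_{[0,1]}|g|\ge c(\mu_i+x)>0$, with $c$ independent of the $x_j$. The Tur\'an--Nazarov inequality \cite{Na} states that
\[
\sup_{[0,1]}|g|\le e^{\max_j\beta_{ij}}\Big(\frac C{{\rm Leb}\,B}\Big)^d\sup_B|g|
\]
for every measurable $B\subset[0,1]$ of positive measure. Hence $|g|\le y$ on a set of measure at most $Cy^{1/d}$. There are at most $C\Sigma(\omega)$ intervals between events in $[0,1]$, and so $\tau(y)\le Cy^{1/d}$.

The density in Lemma \ref{bv}, for $W=|X|^2$, vanishes on the negative half line. It is therefore $O(y^{1/(4d)})$ as $y\downarrow0$. This proves \eqref{fin}, and also $Q_i=0$.

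Lemma \ref{ker} now identifies $\ker Q=\bigcap_i\ker Q_i$. For $v\in\ker Q$ and silenced $i$ we have $(v\cdot\sX^i_0)^2/|\sY^i_0|=c_i^2|\sY^i_0|$, which is integrable. Together with \eqref{fin}, this gives [A3](iii).
\end{proof}

\subsection{Exponential kernels}

We return to Example \ref{ex1}. In each row $i$, the rates $\beta_{ij}$ may be constrained to be equal within the classes of a given partition of $\{1,\dots,d\}$. This covers both free rates and the model $\beta_{ij}=\beta_i$. We assume that each class contains some $j$ with $\alpha^*_{ij}\ne0$, since otherwise its rate is not identifiable. Use the coordinates
\[
\theta=(\theta_1,\dots,\theta_d),\qquad\theta_i=(\mu_i,\vartheta_i),\qquad
\vartheta_i=\big((\alpha_{ij}/\mu_i)_j,\ \text{the free decay rates of row }i\big),
\]
and let all $\mu_i$ and $\beta_{ij}$ be positive on $\bar\Theta$.

\begin{theorem}\label{exp}
Suppose that $((\alpha_{ij}^*)_+/\beta^*_{ij})_{i,j}$ has spectral radius less than one. The following statements hold for the MLE and for the BE, with convergence of all moments. The $d$ blocks are asymptotically independent, and the estimators are asymptotically efficient.
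\begin{enumerate}
\item[(a)] If $i$ is not silenced, then
\[
\sqrt T(\check\theta_{T,i}-\theta_i^*)\to^d\mathcal N(0,\Gamma_i^{-1}),\qquad\Gamma_i=E[(\partial_{\theta_i}\sY^i_0)^{\otimes2}/\sY^i_0].
\]
\item[(b)] If $i$ is silenced, then
\[
\begin{pmatrix}\sqrt T\,(\check\mu_{T,i}-\mu_i^*)\\ \sqrt{T\log T}\,(\check\vartheta_{T,i}-\vartheta_i^*)\end{pmatrix}
\to^d\mathcal N\left(0,\begin{pmatrix}(\mu_i^*)^2/m_i&0\\0&2\bar Q_i^{-1}\end{pmatrix}\right).
\]
Here $m_i=E[(\sY^i_0)_+]$ is the mean rate of component $i$, and
\[
\bar Q_i=\lim_{y\downarrow0}y^{-1}E[(\partial_{\vartheta_i}\sY^i_0)^{\otimes2};0<\sY^i_0\le y]
\]
is positive definite.
\end{enumerate}
Every $i$ with $\alpha^*_{ii}<0$ is silenced. Case {\rm(b)} occurs for some $i$, and the Fisher information is infinite, if and only if some $\alpha^*_{ij}$ is negative.
\end{theorem}

\begin{proof}
Conditions [A1] and [M] hold with any $b<\min_{\bar\Theta}\min_{i,j}\beta_{ij}$; the assumption on the classes gives [M](iii). The filter $Y^i$ depends only on $\theta_i$, and $\partial_{\mu_i}Y^i=Y^i/\mu_i$. By [M](iii), \eqref{scale} holds exactly when the $\vartheta_i$-coordinates of $v$ vanish. Thus $A_T$ is diagonal and $\Gamma$ is block diagonal. For silenced $i$, its block is ${\rm diag}(m_i/(\mu_i^*)^2,\bar Q_i/2)$. Apply Theorem \ref{mono} and Lemma \ref{sil}.
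\end{proof}

\begin{remark}
In the original coordinates, (b) and the delta method give
\[
\sqrt T\big(\hat\mu_i-\mu_i^*,\ \hat\alpha_{i\cdot}-\alpha_{i\cdot}^*,\ \hat\beta_{i\cdot}-\beta_{i\cdot}^*\big)\to^dm_i^{-1/2}(\mu_i^*,\alpha^*_{i\cdot},0)\,Z,
\]
where $Z$ is a standard normal variable. The $\sqrt T$ limit of a silenced block thus has rank one. Any estimator of $\vartheta_i$ with a nondegenerate $\sqrt T$ limit has asymptotic efficiency zero relative to the MLE.
\end{remark}

\begin{remark}
Theorem \ref{exp} excludes no identifiable value in $\Theta$ that satisfies the spectral condition. For other kernels, [M](iv) leaves out the borderline case in which the essential infimum of $\sY^i_0$ is exactly zero. It is satisfied if every component either inhibits itself or receives no inhibition. Kernels with polynomial tails are not covered by [A1].
\end{remark}

\section{Appendix}

\emph{Proof of Lemma \ref{erg}.} The coupling below is in the spirit of \cite{BM} and of the renewal construction of \cite{CGMT}.

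\emph{Moments.} Let $N^{(s)}$ be the process started from an empty history at time $s$, so that $N=N^{(0)}$. By induction over the events, $N^{(s)}$ is contained in $\bar N$. In the cluster representation of $\bar N$ \cite{HO}, the size $n_0$ of a cluster $\mathcal C$ is the total progeny of a subcritical multitype Poisson branching process. Hence $E[e^{\eta n_0}]<\infty$ for some $\eta>0$. If $0\le f\le\eta$, convexity gives
\[
\int_\R\Big\{\exp\sum_{x\in\mathcal C}f(s+x)-1\Big\}ds\le\frac{e^{\eta n_0}-1}\eta\int_\R f(s)\,ds .
\]
The exponential formula for the Poisson process of immigrants yields
\begin{equation}\label{lap}
E\exp\sum_j\int_\R f\,d\bar N^j\le\exp\Big(C\int_\R f(s)\,ds\Big).
\end{equation}
In particular, $S_0$ has an exponential moment.

\emph{Coupling.} We show that, for $s'<s$ and $t\ge1$,
\begin{equation}\label{cpl}
P\big[N^{(s)}\ne N^{(s')}\text{ on }(s+t,\infty)\big]\le Ce^{-c\sqrt t}.
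\end{equation}
Put $n=\lfloor\sqrt t\rfloor$ and $r_k=s+k\sqrt t$. Let $\sigma_k$ be the first time after $r_k$ at which exactly one of the two processes has an event. Until $\sigma_k$, the intensity of such an event at time $r$ is at most $CS_{r_k}e^{-b(r-r_k)}$. Therefore
\[
P[\sigma_k=\infty\,|\,\mathcal F_{r_k}]\ge e^{-CS_{r_k}},\qquad P[r_{k+1}<\sigma_k<\infty]\le Ce^{-b\sqrt t}.
\]
By \eqref{lap}, there is $K_0$ such that $P[\sum_{k<n}S_{r_k}>K_0n/2]\le e^{-n}$. Outside this event, $S_{r_k}\le K_0$ for at least half of the indices $k<n$. Successive conditioning gives
\[
P[\sigma_k\le r_{k+1}\text{ for all }k<n]\le e^{-n}+(1-e^{-CK_0})^{n/2}.
\]
If the processes differ after $s+t$, then either this event occurs or $r_{k+1}<\sigma_k<\infty$ for some $k<n$. This proves \eqref{cpl}.

By the Borel--Cantelli lemma, the sequence $N^{(-n)}$ is eventually constant on every right half line. Its limit $\sN$ is adapted and contained in $\bar N$, and it solves the equation by dominated convergence. By \eqref{cpl}, any other sequence of starting times tending to $-\infty$ has the same limit in probability. Hence $\sN$ is stationary, and \eqref{cpl} holds with $\sN$ in place of $N^{(s')}$. This proves (a).

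\emph{Time averages.} Let $\xi^{(s)}_t$ and $\xi^\circ_t$ be the filters of $N^{(s)}$ and $\sN$, and let $\ell=(\log T)^3$. Suppose that $t-s\ge\ell$. If the two processes agree after $t-\ell/2$, their filters at $t$ differ by at most $Ce^{-b\ell/2}S_{t-\ell/2}$. Thus \eqref{cpl} and H\"older's inequality give
\[
\|F(\xi^{(s)}_t)-F(\xi^\circ_t)\|_k\le CT^me^{-c\sqrt\ell}\le C/T .
\]
Divide $[0,T]$ into blocks $[n\ell,(n+1)\ell)$, the last of which may be shorter. The first block contributes at most $CK\ell/T$ to the error. On the block with index $n\ge1$, replace $\xi_t$ by $\xi_t^{((n-1)\ell)}$. This changes the average by at most $C/T$ in $L^k$, and the new integrand has mean within $C/T$ of $E[F(\xi^\circ)]$.

The block integrals are now independent for even $n$, and also for odd $n$. Each has $L^k$ norm at most $\ell(\|F(\xi^\circ)\|_k+C/T)$. The Marcinkiewicz--Zygmund inequality bounds their centered sum, divided by $T$, by $C\sqrt{\ell/T}\,(\|F(\xi^\circ)\|_k+1/T)$. This proves (b). \qed

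\begin{thebibliography}{99}
\bibitem{BC} Bally, V., Cl\'ement, E.: Integration by parts formula with respect to jump times for stochastic differential equations. arXiv:1004.3131 (2010)
\bibitem{BDS} Bonnet, A., Dion-Blanc, C., Sadeler Perrin, M.: Testing procedures based on maximum likelihood estimation for marked Hawkes processes. arXiv:2410.05008 (2024)
\bibitem{BMS1} Bonnet, A., Martinez Herrera, M., Sangnier, M.: Maximum likelihood estimation for Hawkes processes with self-excitation or inhibition. Statist. Probab. Lett. 179, 109214 (2021)
\bibitem{BMS2} Bonnet, A., Martinez Herrera, M., Sangnier, M.: Inference of multivariate exponential Hawkes processes with inhibition and application to neuronal activity. Stat. Comput. 33 (2023). arXiv:2205.04107
\bibitem{BM} Br\'emaud, P., Massouli\'e, L.: Stability of nonlinear Hawkes processes. Ann. Probab. 24, 1563--1588 (1996)
\bibitem{CDP} Cacitti-Holland, D., Denis, L., Popier, A.: Malliavin calculus for a Hawkes process. arXiv:2510.23177 (2025)
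\bibitem{CP} Carlen, E., Pardoux, \'E.: Differential calculus and integration by parts on Poisson space. In: Stochastics, Algebra and Analysis in Classical and Quantum Dynamics. Kluwer (1990)
\bibitem{CK} Chernoyarov, O.V., Kutoyants, Yu.A.: Poisson source localization on the plane. Smooth case. arXiv:1806.06382 (2018)
\bibitem{CY} Clinet, S., Yoshida, N.: Statistical inference for ergodic point processes and application to limit order book. Stochastic Process. Appl. 127, 1800--1839 (2017)
\bibitem{CGMT} Costa, M., Graham, C., Marsalle, L., Tran, V.C.: Renewal in Hawkes processes with self-excitation and inhibition. Adv. Appl. Probab. 52, 879--915 (2020)
\bibitem{DK} Davis, L., Kresin, C.: Optimal estimating equations for compact-memory Hawkes processes. arXiv:2606.22730 (2026)
\bibitem{DR} Duverger, M., Rousseau, J.: The Bernstein--von Mises theorem and efficiency for semiparametric inference in multivariate Hawkes processes. arXiv:2603.23655 (2026)
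\bibitem{H} Hawkes, A.G.: Spectra of some self-exciting and mutually exciting point processes. Biometrika 58, 83--90 (1971)
\bibitem{HO} Hawkes, A.G., Oakes, D.: A cluster process representation of a self-exciting process. J. Appl. Probab. 11, 493--503 (1974)
\bibitem{IH} Ibragimov, I.A., Has'minskii, R.Z.: Statistical Estimation: Asymptotic Theory. Springer (1981)
\bibitem{JS} Jacod, J., Shiryaev, A.N.: Limit Theorems for Stochastic Processes, 2nd edn. Springer (2003)
\bibitem{KCD} Kwan, T.-K.J., Chen, F., Dunsmuir, W.: Likelihood inference of the non-stationary Hawkes process with non-exponential kernel. arXiv:2408.09710 (2024)
\bibitem{LP} Last, G., Penrose, M.: Lectures on the Poisson Process. Cambridge University Press (2017)
\bibitem{Na} Nazarov, F.L.: Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. St. Petersburg Math. J. 5, 663--717 (1994)
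\bibitem{O} Ogata, Y.: The asymptotic behaviour of maximum likelihood estimators for stationary point processes. Ann. Inst. Statist. Math. 30, 243--261 (1978)
\bibitem{OY} Ogihara, T., Yoshida, N.: Quasi likelihood analysis of point processes for ultra high frequency data. arXiv preprint (December 2015)
\bibitem{P} Potiron, Y.: Parametric inference for nonlinear Hawkes processes. Working paper, Keio University (2025)
\bibitem{S} Smith, R.L.: Maximum likelihood estimation in a class of nonregular cases. Biometrika 72, 67--90 (1985)
\bibitem{SRR} Sulem, D., Rivoirard, V., Rousseau, J.: Bayesian estimation of nonlinear Hawkes processes. Bernoulli 30 (2024). arXiv:2103.17164
\bibitem{WS} Wong, W.H., Shen, X.: Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. Ann. Statist. 23, 339--362 (1995)
\bibitem{Wo} Wood, A.T.A.: Rosenthal's inequality for point process martingales. Stochastic Process. Appl. 81, 231--246 (1999)
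\bibitem{W} Woodroofe, M.: Maximum likelihood estimation of a translation parameter of a truncated distribution. Ann. Math. Statist. 43, 113--122 (1972)
\bibitem{Y} Yoshida, N.: Polynomial type large deviation inequalities and quasi-likelihood analysis for stochastic differential equations. Ann. Inst. Statist. Math. 63, 431--479 (2011)
\end{thebibliography}

\end{document}
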